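# The homogenized Maz'ya–Shaposhnikova formula in arbitrary media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides, Picerni and Schiavoni Piazza computed the Γ-limit, as $s\to0$, of Gagliardo energies with a periodic, uniformly positive coefficient. We determine the limit without periodicity, convexity or homogeneity, for vector-valued maps and all $1\le p<\infty$. Along a subsequence, every sequence of media gives rise to a filtered probability space whose time variable is $|x-y|^{-sp}$, and the Γ-limit is given by a cell problem on that space. We evaluate this formula for periodic, ergodic and multiscale media. For arbitrary coefficients $b_n(x)b_n(y)$ and $p=2$ we obtain a closed formula and a necessary and sufficient condition for convergence.

## 1. Introduction

Fix $d,N\ge1$, $1\le p<\infty$ and $s_n\to0^+$. Put $\theta=\theta_n=ps_n$ and
$$K_n(h)=\frac{\theta}{|\mathbb S^{d-1}|}\,|h|^{-d-\theta},\qquad d\pi_n=K_n(x-y)\,dx\,dy .$$
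An *integrand* is a Borel function $f(\cdot,\xi)$ of some parameters and of $\xi\in\mathbb R^N$ such that
$$f\ge0,\qquad f(\cdot,0)=0,\qquad |f(\cdot,\xi)-f(\cdot,\eta)|\le L(|\xi|+|\eta|)^{p-1}|\xi-\eta|. \tag{1}$$
It is *coercive* if $f\ge\alpha|\xi|^p$ with $\alpha>0$. The constants do not depend on the parameters or on $n$. Given integrands $f_n$, we study
$$F_n(u)=\iint_{\mathbb R^d\times\mathbb R^d} f_n\big(x,y,u(x)-u(y)\big)\,d\pi_n,\qquad u\in L^p(\mathbb R^d;\mathbb R^N).$$

Γ-convergence to $F$ is meant sequentially in the weak topology of $L^p$. That is, $\liminf F_n(u_n)\ge F(u)$ whenever $u_n\rightharpoonup u$, and for every $u$ and $\delta>0$ some $u_n\rightharpoonup u$ has $\limsup F_n(u_n)\le F(u)+\delta$. For $p>1$ and coercive $f_n$ we also obtain $\delta=0$.

### Previous results

For $f_n=|\xi|^p$ the limit is $2\|u\|_p^p$. This is the Maz'ya–Shaposhnikova formula [MS]; see [CDKNP] for Γ-convergence and [BDV] for truncated interactions.

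The best result for heterogeneous media is due to Braides, Picerni and Schiavoni Piazza [BPS]. Let $N=1$, $1<p<\infty$ and $f_n=a(x/\varepsilon_n,y/\varepsilon_n)|\xi|^p$, where $a$ is periodic in each variable and $0<\alpha\le a\le\beta$. If $\varepsilon_n\to0$ and $\varepsilon_n^{-\theta}\to\lambda$, they prove that the Γ-limit is $a_\lambda\|u\|_p^p$. Here $a_\infty=2\iint a$, and for $\lambda<\infty$
$$a_\lambda=\inf_{\int U=1}\iint_{\mathbb T^d\times\mathbb T^d}\Big[\big(a(z,z')+a(z',z)\big)|U(z)|^p+(\lambda-1)a(z,z')|U(z)-U(z')|^p\Big]dz\,dz' . \tag{2}$$

The later paper [BMPS] combines this with the limit $s\to1$, still for periodic quadratic energies. The extension [FS] concerns $s\to1$ only. For fixed $s$, arbitrary coefficients are simply replaced by their weak\* limit [BE]; random media at fixed $s$ are treated in [KPZ]. I know of no homogenization result as $s\to0$ for non-periodic media or nonconvex integrands.

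### New results

The main result is Theorem 1 in Section 2. It has the following consequences.

**Theorem A (arbitrary media).** *Let $f_n$ be any integrands that are coercive on $\{|x-y|<1\}$. A subsequence of $F_n$ Γ-converges to $\int f_{\rm hom}(x,u(x))\,dx$, where $f_{\rm hom}$ is convex in $\xi$ and is given by the cell formula (9).*

Next let $M$ be a compact metric space, $\mu$ a probability on $M$, and $m:\mathbb R^d\to M$ a Borel map. For $h\in C(M)$ put $H=h\circ m$ and $\bar h=\int h\,d\mu$, and let $H^r(x)$ be the average of $H$ on $B_r(x)$. Write $\langle G\rangle=\limsup_{\rho\to\infty}|B_\rho|^{-1}\int_{B_\rho}G$. We call $m$ *ergodic with law $\mu$* if
$$\inf_{r>0}\langle|H^r-\bar h|\rangle=0\quad\text{and}\quad\inf_{r>0}\langle|H^r-H|\rangle=0\qquad\text{for all }h\in C(M). \tag{3}$$

This holds for periodic and almost periodic maps. It also holds almost surely for a jointly measurable stationary ergodic field with one-point law $\mu$. Indeed, by the ergodic theorem the two means then equal $\mathbb E|H^r(0)-\bar h|$ and $\mathbb E|H^r(0)-H(0)|$, which vanish as $r\to\infty$ and $r\to0$ respectively.

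**Theorem B (one-scale media).** *Let $\varepsilon_n\to0$, $\varepsilon_n^{-\theta}\to\lambda\in[1,\infty]$ and $f_n=f(m(x/\varepsilon_n),m(y/\varepsilon_n),\xi)$ for an integrand $f$. Assume one of the following:*

- *(P) $M=\mathbb T^d$, $m$ is the projection, $\mu$ is Lebesgue measure, and $f$ is merely Borel;*
- *(E) $m$ is ergodic with law $\mu$, and $f$ is continuous.*

*If $\lambda=\infty$, assume also that $f$ is coercive. Put*
$$V(z,\xi)=\int\big[f(z,z',\xi)+f(z',z,-\xi)\big]\,d\mu(z'),\qquad g_\infty(\xi)=\int V(z,\xi)\,d\mu(z),$$
*and for $\lambda<\infty$*
$$g_\lambda(\xi)=\inf\big\{\mathbb E\,V(z,U)+(\lambda-1)\,\mathbb E f(z,z',U-U'):\ U\in L^p(M\times\mathbb T;\mathbb R^N),\ \mathbb EU=\xi\big\}.$$
*Here $M\times\mathbb T$ carries $\mu\otimes{\rm Leb}$, and $(z',U')$ is an independent copy of $(z,U)$. Then $F_n$ Γ-converges to $\int g_\lambda^{**}(u)\,dx$, where $g_\lambda^{**}$ is the convex envelope of $g_\lambda$. In case (P), $U$ may be taken to depend on $z$ only.*

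For $f=a(z,z')|\xi|^p$, case (P) gives (2). It extends (2) to $p=1$ and, when $\lambda<\infty$, to coefficients that may vanish.

**Theorem C (closed formula).** *Let $p=2$, $N=1$ and $f_n=b_n(x)b_n(y)\xi^2$, where the $b_n$ are arbitrary Borel functions with $0<b_-\le b_n\le b_+$. Put*
$$A_n(x,t)=\int_{|x-y|>t^{-1/\theta}}b_n(y)K_n(x-y)\,dy,\qquad J_n(x)=\int_1^\infty\frac{dt}{A_n(x,t)^2}.$$
*Then $F_n$ Γ-converges if and only if $J_n$ converges weakly\* in $L^\infty$ to some $J$. The Γ-limit is then $\int 2u^2/J\,dx$.*

Media with several periods are treated in Corollary 7. Example 8 has a continuum of scales.

The logarithmic distribution of the kernel's mass and the treatment of the far field come from [BPS]. The limit space is inspired by Nguetseng's homogenization structures [N] and by adapted distributions [HK]. We also use the Frieze–Kannan regularity argument [FK]. Cut norms were used for Γ-convergence in [BCD, BD].

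## 2. The general formula

### Scales

The map $t_n(h)=|h|^{-\theta}$ sends $K_n(h)\,dh$ to Lebesgue measure on $(0,\infty)$. In double integrals, $t_n$ means $t_n(x-y)$. The length corresponding to $t$ is $r_n(t)=t^{-1/\theta}$, and $r_n(t')/r_n(t)\to0$ whenever $t<t'$.

For smooth $w$ supported in $[a,b]\subset(1,\infty)$, the kernel $\kappa_n^w=w(t_n)K_n$ satisfies
$$\int\kappa^w_n=\int w,\qquad \operatorname{supp}\kappa^w_n\subset \overline B_{r_n(a)},\qquad\|\nabla\kappa^w_n\|_1\le C_w/r_n(b). \tag{4}$$
The last bound follows from $|\nabla\kappa_n^w|\le C_w1_{[a,b]}(t_n)K_n/|h|$.

By (1) and Hölder's inequality, on any measure space,
$$\Big|\int f(\cdot,X)-\int f(\cdot,Y)\Big|\le L(\|X\|_p+\|Y\|_p)^{p-1}\|X-Y\|_p. \tag{5}$$

The far field is described by the integrand
$$V_n(x,\xi)=\int_{|x-y|>1}\big[f_n(x,y,\xi)+f_n(y,x,-\xi)\big]K_n(x-y)\,dy .$$

### Labels

A *filtered space* is a compact metric space $Z$ with an increasing family $(\mathcal F_t)_{t>1}$ of countably generated sub-σ-algebras of its Borel σ-algebra. Given a probability $P$ on $Z$, write $E_t=E[\,\cdot\,|\mathcal F_t]$. Define the *coupling* $\Pi_t$ on $Z\times Z$ by
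$$\int g(z)h(z')\,d\Pi_t=E[g\,E_th].$$
Thus $z$ and $z'$ are conditionally independent copies given $\mathcal F_t$. We write $U'=U(z')$. If $U$ is $\mathcal F_t$-measurable, then $U=U'$ holds $\Pi_t$-a.s.

*Labels* are Borel maps $\zeta_n:\mathbb R^d\to Z$. A *test function* is a bounded Borel function $\phi(x,t,z,z')$ on $\mathbb R^d\times(1,\infty)\times Z^2$ that has bounded support and is continuous in $(z,z')$. Test functions $\psi(x,z)$ are defined likewise. Put
$$\phi[\zeta_n](x,y)=\phi\big(x,t_n,\zeta_n(x),\zeta_n(y)\big).$$
The labels *converge to* $(Z,\mathcal F_t,P_x)$ if, for all test functions,
$$\iint_{t_n>1}\phi[\zeta_n]\,d\pi_n\to\int\phi\,d\Pi,\qquad \Pi=dx\,dt\,\Pi_{x,t}. \tag{6}$$
Here $P_x$ and $\Pi_{x,t}$ are Borel families of probabilities, and for a.e. $x$ and a.e. $t$ the measure $\Pi_{x,t}$ is the coupling defined by $P_x$ and $\mathcal F_t$.

Then $P_x$ is the Young measure of $\zeta_n$; we write $E_x$ for its expectation. The $(x,t)$-marginal in (6) is Lebesgue measure for every $n$. It therefore suffices to check (6) on a family whose span is dense in $L^1(dx\,dt;C(Z^2))$.

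### Models

Let $D_n(R,T)=\{(x,y):|x|<R,\ 1<t_n<T\}$, and define the cut seminorm
$$\|c\|_{n,R}=\sup\Big\{\Big|\iint_{D_n(R,T)}c(x,y)g(x)h(y)\,d\pi_n\Big|:\ |g|,|h|\le1,\ T\le R\Big\}.$$
It is bounded by the $L^1(\pi_n)$ norm on $D_n(R,R)$. Let $\Pi^R$ be the restriction of $\Pi$ to $\{|x|<R,\ t<R\}$.

A *model* of $(f_n)$ consists of convergent labels and integrands $f(x,t,z,z',\xi)$, $V(x,z,\xi)$ with the following property. For all $\xi\in\mathbb Q^N$, integers $R\ge2$ and $\delta>0$, there are test functions $\phi,\psi$ with
$$\limsup_n\|f_n(\cdot,\xi)-\phi[\zeta_n]\|_{n,R}+\|f(\cdot,\xi)-\phi\|_{L^1(\Pi^R)}<\delta, \tag{7}$$
$$\limsup_n\int_{B_R}|V_n(x,\xi)-\psi(x,\zeta_n(x))|\,dx+\int_{B_R}E_x|V(\cdot,\xi)-\psi|\,dx<\delta. \tag{8}$$
The model is *admissible* if $f$ is coercive, or if some $\mathcal F_T$ is the whole Borel σ-algebra.

### The cell problem

For nonconvex energies, competitors may need oscillations that the medium does not have. To represent them, let $W=\mathbb T^{\mathbb Q\cap(1,\infty)}$, with Haar measure $d\omega$ and $\mathcal W_t=\sigma(\omega_q:q<t)$. Give $Z\times W$ the measure $P_x\otimes d\omega$, the filtration $\mathcal F_t\otimes\mathcal W_t$, and the corresponding couplings $\tilde\Pi_{x,t}$. Define
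$$\mathcal E_x(U)=E_xV(x,z,U)+\int_1^\infty\!\!\int f(x,t,z,z',U-U')\,d\tilde\Pi_{x,t}\,dt,$$
$$f_{\rm hom}(x,\xi)=\inf\big\{\mathcal E_x(U):\ U\in L^p(Z\times W;\mathbb R^N),\ E_xU=\xi\big\}. \tag{9}$$
If $f$ and $V$ are convex in $\xi$, then $W$ can be omitted: average $U$ over $\omega$ and use Jensen's inequality.

**Theorem 1.**

*(a) Every sequence of integrands $f_n$ has a subsequence with a model. If the $f_n$ are coercive on $\{|x-y|<1\}$, then $f$ can be taken coercive.*

*(b) If $(f_n)$ has an admissible model, then $f_{\rm hom}$ is convex in $\xi$, and $F_n$ Γ-converges to $F(u)=\int f_{\rm hom}(x,u(x))\,dx$.*

*(c) If in (b) we have $p>1$ and the $f_n$ are coercive, then for every $u$ there are $u_n\rightharpoonup u$ with $F_n(u_n)\to F(u)$ and $\limsup\|u_n\|_p\le C(p,\alpha,L)\|u\|_p$.*

Theorem A follows from (a) and (b).

## 3. Construction of labels and models

The first lemma shows why filtrations appear: averaging at scale $t$ becomes a conditional expectation in the limit.

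**Lemma 2.** *Let $\zeta_n$ be any labels in a compact metric space $Z$. There are labels $\eta_n$ in a compact metric space $Z_1$ such that a subsequence of $(\zeta_n,\eta_n)$ converges to some $(Z\times Z_1,\mathcal F_t,P_x)$.*

*Proof.* Let $\varphi_r$ be a standard mollifier. For a uniformly bounded sequence $g=(g_n)$ of Borel functions and a rational $q>1$, put $\Phi_qg=(\varphi_{r_n(q)}*g_n)_n$.

Let $\mathcal A$ be the smallest unital $\mathbb Q$-algebra of such sequences that is closed under all $\Phi_q$ and contains $(h\circ\zeta_n)_n$ for $h$ in a countable dense subset of $C(Z)$. It is countable. Set
$$Z_1=\prod_{g\in\mathcal A}[-\|g\|_\infty,\|g\|_\infty],\qquad\eta_n=(g_n)_{g\in\mathcal A},\qquad\mathcal F_t=\sigma(z_{\Phi_qg}:\ q<t,\ g\in\mathcal A),$$
where $z_g$ denotes the coordinate indexed by $g$.

Along a subsequence, $(\zeta_n,\eta_n)$ generates a Young measure $P_x$, and the limit in (6) exists for some Borel family of probabilities $\Pi_{x,t}$. We must identify this family.

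The first marginal of $\Pi_{x,t}$ is $P_x$. Moreover $\Pi_{x,t}$ is symmetric, because $\pi_n$ is symmetric and $r_n(t)\to0$ for $t>1$. Hence
$$\int g\otimes h\,d\Pi_{x,t}=E_x[g\,S_th]$$
for a self-adjoint contraction $S_t=S_{x,t}$ of $L^2(P_x)$.

The algebraic relations $z_{gg'}=z_gz_{g'}$, $z_{h\circ\zeta}=h$, and so on, define a closed set containing the ranges of all the labels. They therefore hold $P_x$-a.s. By Stone–Weierstrass, the $z_g$ are dense in $L^2(P_x)$.

Two facts hold for a.e. $(x,t)$.

(i) *$S_t$ is the identity on $L^2(\mathcal F_t)$.* The function $(\Phi_qg)_n$ has Lipschitz constant $C/r_n(q)$. For $q'>q$, its increments on $\{t_n\ge q'\}$ thus tend to zero uniformly. So $z_{\Phi_qg}=z'_{\Phi_qg}$ holds $\Pi_{x,t}$-a.s. for $q<t$.

(ii) *$S_tz_g=S_tz_{\Phi_qg}$ for $q>t$.* If $w\in C_c^\infty(1,q)$, then (4) gives $\|\kappa_n^w-\kappa_n^w*\varphi_{r_n(q)}\|_1\to0$. So $\kappa^w_n*(g_n-(\Phi_qg)_n)\to0$ uniformly. Multiply by a test function of $x$ and its label, and pass to the limit.

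Fix a typical $x$. Since $L^2(P_x)$ is separable, $L^2(\mathcal F_t)=\bigcap_{t'>t}L^2(\mathcal F_{t'})$ for all but countably many $t$. Take such a $t$ satisfying (i) and (ii), and let $v$ be a weak cluster point of $z_{\Phi_qg}$ as $q\downarrow t$. Then $v\in L^2(\mathcal F_t)$ and $S_tz_g=S_tv=v$.

So $S_t$ maps $L^2$ into $L^2(\mathcal F_t)$ and fixes this subspace. Being self-adjoint, it is the orthogonal projection $E_t$. ∎

**Lemma 3.** *If $\zeta_n$ converges to $(Z,\mathcal F_t,P_x)$, there are labels $\omega_n$ in $W$ such that the whole sequence $(\zeta_n,\omega_n)$ converges to $(Z\times W,\mathcal F_t\otimes\mathcal W_t,P_x\otimes d\omega)$.*

*Proof.* Put $\omega_{n,q}(x)=k_{n,q}x_1\bmod1$, with independent random frequencies $k_{n,q}$ uniform in $[0,1/r_n(q)]$. It suffices to check (6) for countably many functions of the form
$$\phi_0(x,z,z')\,1_{[a,b]}(t)\,e^{2\pi i(\ell\cdot\omega+\ell'\cdot\omega')}.$$
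Here $\phi_0\in C_c$, the integer vectors $\ell,\ell'$ have finite support, and $[a,b]\subset(1,\infty)$ avoids their supports.

For $q<a$ we have $k_{n,q}|x-y|\le r_n(a)/r_n(q)\to0$ on the domain of integration, while $\omega_q=\omega_q'$ under the proposed limit. So for these $q$ we may replace $(\ell_q,\ell'_q)$ by $(\ell_q+\ell_q',0)$. If now $\ell=\ell'=0$, the convergence is the hypothesis.

Otherwise the proposed limit is $0$. Pick $q$ with $(\ell_q,\ell_q')\ne0$. Averaging over $k_{n,q}$ bounds the second moment of the integral by
$$C\int_{D\times D}\min\Big\{1,\frac{r_n(q)}{|\ell_q(x_1-\bar x_1)+\ell'_q(y_1-\bar y_1)|}\Big\}\,d\pi_n(x,y)\,d\pi_n(\bar x,\bar y),$$
where $D=D_n(R,b)$ for a suitable fixed $R$.

If $\ell_q'=0$, this tends to zero by integration in $x$. If $\ell'_q\ne0$, then $q>b$. The kernel $K_n1_{\{t_n\le b\}}$ gives mass at most $C\rho/r_n(b)$ to any slab of width $\rho$. Integrating in $y$ and taking $\rho=(r_n(q)r_n(b))^{1/2}$ gives the bound $C(r_n(q)/r_n(b))^{1/2}\to0$.

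Thus the error $e_{n,i}$ for the $i$-th function tends to zero in probability. For each $n$, choose frequencies for which $\sum_i2^{-i}\min\{1,|e_{n,i}|\}$ does not exceed its expectation. ∎

*Proof of Theorem 1(a).* Fix $\xi\in\mathbb Q^N$ and integers $R,k\ge2$, and put $c_n=f_n(\cdot,\xi)$. We work in $H_n=L^2(D_n(R,R),\pi_n)$, whose total mass $\mathsf m=|B_R|(R-1)$ does not depend on $n$.

Start with the residual $\varrho=c_n$. If $\|\varrho\|_{n,R}>1/k$, choose $e=g(x)h(y)1_{\{t_n<T\}}$ as in the definition of the seminorm, with $|(\varrho,e)|>1/k$. Subtract $\mathsf m^{-1}(\varrho,e)e$ from $\varrho$. This lowers $\|\varrho\|_{H_n}^2$ by at least $1/(\mathsf mk^2)$.

The procedure stops after a number of steps bounded independently of $n$. It produces
$$c_n^k=\sum_{j\le l}\gamma_{n,j}\,g_{n,j}(x)h_{n,j}(y)1_{\{t_n<T_{n,j}\}},\qquad\|c_n-c_n^k\|_{n,R}\le\tfrac1k,\qquad\|c_n^k\|_{H_n}\le2\|c_n\|_{H_n},$$
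with $l$ independent of $n$ and with bounded coefficients $\gamma_{n,j}$.

Let $\zeta_n$ list all the functions $g_{n,j}$, $h_{n,j}$ and $V_n(\cdot,\xi)$, for all $\xi,R,k$. Enlarge these labels by Lemma 2. Pass to a subsequence along which the labels and all the numbers $\gamma_{n,j},T_{n,j}$ converge. Then $\|c_n^k-\phi_k[\zeta_n]\|_{H_n}\to0$ for a test function $\phi_k$, and $(\phi_k)_k$ is bounded in $L^2(\Pi^R)$.

Along a further subsequence, for every rational $\xi$, the images of $f_n(\cdot,\xi)\pi_n$ under $(x,y)\mapsto(x,t_n,\zeta_n(x),\zeta_n(y))$ converge vaguely to a measure $f(\cdot,\xi)\Pi$. The inequalities (1) pass to the limit, and so does coercivity when it is assumed. After modification on a null set, $f$ extends to an integrand.

For continuous $g,h$ bounded by $1$ and $T\le R$, we obtain
$$\Big|\int\big(f(\cdot,\xi)-\phi_k\big)\,g(x,z)h(z')1_{\{t<T\}}\,d\Pi^R\Big|\le\frac1k .$$
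These products span a dense subspace, so $\phi_k\rightharpoonup f(\cdot,\xi)$ in $L^2(\Pi^R)$. By Mazur's lemma, a convex combination of $\phi_k$ with large indices satisfies (7).

Finally, let $V(\cdot,\xi)$ be the coordinate that records $V_n(\cdot,\xi)$. It extends to an integrand in the same way, and (8) holds with zero error. ∎

## 4. The cell problem

Fix an admissible model and a typical $x$, which we drop from the notation.

An *extension* is a filtered probability space $(\hat Z,\hat{\mathcal F}_t,\hat P)$, with $\hat Z=Z\times Z_1$, whose coupling $\hat\Pi_t$ projects onto $\Pi_t$ for a.e. $t$. The space $Z\times W$ is one example. On any extension, define $\hat{\mathcal E}$ by the same formula as $\mathcal E$.

A function is *elementary* if it takes finitely many values and is measurable at some finite time $T$.

**Lemma 4.** *Let $U\in L^p(\hat P;\mathbb R^N)$ on any extension, and let $\delta>0$. There is an elementary $\tilde U$ on $Z\times W$ with the same mean as $U$ and with $\mathcal E(\tilde U)\le\hat{\mathcal E}(U)+\delta$.*

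*Proof.* Assume $\hat{\mathcal E}(U)<\infty$.

*Step 1: reduction to elementary $U$.* Put $e(t)=\int|U-U'|^pd\hat\Pi_t$ and
$$\|U\|_*^p=\hat E|U|^p+\int_1^\infty e(t)\,dt.$$
By (5), $\hat{\mathcal E}$ is continuous in this norm.

If $f$ is coercive, then $\|U\|_*<\infty$. Jensen's inequality gives $\hat E|U-\hat E_TU|^p\le e(T)$, and hence
$$\|U-\hat E_TU\|_*^p\le2^pTe(T)+\int_T^\infty e(t)\,dt .$$
Since $e$ is integrable, the right side tends to zero along some sequence $T\to\infty$.

If instead $\mathcal F_T$ is the Borel σ-algebra, replace $\hat{\mathcal F}_t$ for $t\ge T$ by the Borel σ-algebra of $\hat Z$. The result is still an extension, and the energy does not increase.

In both cases we may thus assume that $U$ is $\hat{\mathcal F}_T$-measurable. On such functions $\|\cdot\|_*$ is equivalent to the $L^p$ norm. Conditioning on a fine finite partition makes $U$ elementary and preserves its mean.

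*Step 2: conditional independence.* Call $t$ *good* if $\hat\Pi_t$ projects onto $\Pi_t$. For good $t$ and $g,h\in L^2(P)$ we have $\hat E[h\hat E_tg]=E[hE_tg]$. Expanding the square gives $\|\hat E_tg-E_tg\|_2=0$.

Consequently $\mathcal F_t\subset\hat{\mathcal F}_t$ up to null sets, and $\hat{\mathcal F}_t$ is conditionally independent of $z$ given $\mathcal F_t$. Increasing $T$ if necessary, we assume that $T$ is good.

*Step 3: copying $U$.* Choose good times $\tau_1<\dots<\tau_l=T$, put $\tau_0=1$, and choose rationals $q_j\in(\tau_{j-1},\tau_j)$. Write $\mathcal F_{\tau_j}=\sigma(X_j)$ and $\hat{\mathcal F}_{\tau_j}=\sigma(Y_j)$ with real random variables $X_j,Y_j$. Then $U=\psi(Y_l)$ for a finitely valued Borel function $\psi$.

By Step 2, the conditional law of $Y_j$ given $(z,Y_{<j})$ depends only on $(X_j,Y_{<j})$. Using conditional quantile functions, write this law as the image of Lebesgue measure on $\mathbb T$ under $\Psi_j(X_j,Y_{<j},\cdot)$, with $\Psi_j$ Borel. On $Z\times W$ define recursively
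$$\tilde Y_j=\Psi_j(X_j,\tilde Y_{<j},\omega_{q_j}),\qquad\tilde U=\psi(\tilde Y_l).$$
Then $\tilde U$ is elementary, and $(z,\tilde Y)$ has the same law as $(z,Y)$. So the means and the $V$-terms agree.

A bounded function of $(z,\tilde Y)$ is a function of $(z,\tilde Y_{\le j},\omega_{q_{j+1}},\dots,\omega_{q_l})$. Its conditional expectation given $\mathcal F_{\tau_j}\otimes\mathcal W_{\tau_j}$ therefore depends only on $(X_j,\tilde Y_{\le j})$. On $\hat Z$, the variables $(X_j,Y_{\le j})$ generate $\hat{\mathcal F}_{\tau_j}$ up to null sets. It follows that, for each $j$, the law of $(z,z',\tilde U,\tilde U')$ under $\tilde\Pi_{\tau_j}$ equals the law of $(z,z',U,U')$ under $\hat\Pi_{\tau_j}$.

*Step 4: intermediate times.* Let $\xi,\eta$ be values of $U$, and let $g,h\in C(Z)$. Put $G=g(z)1_{\{U=\xi\}}$ and $H=h(z)1_{\{U=\eta\}}$.

By orthogonality of martingale increments, $t\mapsto\hat E[G\hat E_tH]$ has total variation at most $\|g\|_\infty\|h\|_\infty$. The same holds for its analogue built from $\tilde U$. The two functions agree at every $\tau_j$, so their distance in $L^1(1,T)$ is at most
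$$2\|g\|_\infty\|h\|_\infty\max_j(\tau_j-\tau_{j-1}).$$

As the mesh tends to zero, the $(t,z,z')$-marginals of $1_{\{\tilde U=\xi,\tilde U'=\eta\}}\,dt\,\tilde\Pi_t$ on $(1,T)$ therefore converge weakly to the corresponding marginal for $U$. All these measures are dominated by $dt\,\Pi_t$. Hence the integrals of the bounded Borel function $f(\cdot,\xi-\eta)$ converge as well.

Times $t>T$ contribute nothing. Summing over $\xi,\eta$ gives $\mathcal E(\tilde U)\to\hat{\mathcal E}(U)$. ∎

We record three consequences.

First, on every extension,
$$\hat{\mathcal E}(U)\ge f_{\rm hom}(\hat EU). \tag{10}$$

Second, $f_{\rm hom}$ is convex. To see this, adjoin to $Z\times W$ an independent biased coin that is known at all times. Let the coin choose between two competitors, and apply (10).

Third, for each integer $T$ choose a countable algebra generating $\mathcal F_T\otimes\mathcal W_T$. Let $U_1,U_2,\dots$ list the $\mathbb Q^N$-valued simple functions over these algebras. Lemma 4 and (5) give, for a.e. $x$ and all $\xi$,
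$$f_{\rm hom}(x,\xi)=\inf_i\mathcal E_x(\xi+U_i-E_xU_i). \tag{11}$$
In particular $f_{\rm hom}$ is measurable. Constant competitors show that $0\le f_{\rm hom}\le C|\xi|^p$.

## 5. Proof of Theorem 1(b) and (c)

**Lemma 5.** *If $u_n$ is bounded in $L^p$, then for every $R$*
$$\iint_{|x-y|>1}f_n\big(x,y,u_n(x)-u_n(y)\big)\,d\pi_n\ge\int_{B_R}V_n(x,u_n(x))\,dx+o(1).$$
*Equality holds if the $u_n$ vanish outside $B_R$.*

*Proof.* On $\Lambda=\{x\in B_R,\ |x-y|>1\}$ we have $K_n\le C\theta$. Hence
$$\iint_\Lambda|u_n(y)|^pd\pi_n\le C\theta|B_R|\,\|u_n\|_p^p\to0,\qquad\iint_\Lambda|u_n(x)|^pd\pi_n\le\|u_n\|_p^p.$$
By (5), we may replace $u_n(y)$ by $0$ on $\Lambda$. We argue symmetrically on the mirror image of $\Lambda$. The intersection of the two sets contributes $o(1)$. The remaining pairs contribute a nonnegative amount, which is zero under the support assumption. ∎

**Lemma 6.** *Suppose that $\hat\zeta_n=(\zeta_n,\eta_n)$ enlarges the labels of the model and converges, with limit measures $\hat\Pi$ and $\hat P_x$. Let $U:\mathbb R^d\times\hat Z\to\mathbb R^N\cup\{\infty\}$ be continuous, and put $v_n(x)=U(x,\hat\zeta_n(x))$. For $\chi\in C_c(\mathbb R^N;[0,1])$ and $T\le R$,*
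$$\iint_{D_n(R,T)}\chi(v_n(x))\chi(v_n(y))f_n\big(x,y,v_n(x)-v_n(y)\big)d\pi_n\to\int_{\{|x|<R,\,t<T\}}\chi(U)\chi(U')f(\cdot,U-U')\,d\hat\Pi,$$
$$\int_{B_R}\chi(v_n)V_n(x,v_n)\,dx\to\int_{B_R}\hat E_x\big[\chi(U)V(\cdot,U)\big]dx.$$

*Proof.* Write $\chi=\sum_i\rho_i$ as a finite sum of continuous functions $\rho_i\ge0$, each supported within distance $\gamma$ of a rational point $\xi_i$. By (1), the first integrand equals
$$\sum_{i,j}f_n(x,y,\xi_i-\xi_j)\rho_i(v_n(x))\rho_j(v_n(y))$$
up to $O(\gamma)$. The same holds for the limit integrand.

In each term, (7) allows us to replace $f_n$ by $\phi[\zeta_n]$ and $f$ by $\phi$, with arbitrarily small error. Here we use that $\hat\Pi$ projects onto $\Pi$.

Since $|x-y|\to0$ in $\pi_n$-measure on $D_n(R,T)$, we may also replace $U(y,\hat\zeta_n(y))$ by $U(x,\hat\zeta_n(y))$. Now apply (6) and let $\gamma\to0$. The second limit follows from (8) in the same way. ∎

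### Lower bound

Let $u_n\rightharpoonup u$, and pass to a subsequence realizing $\liminf F_n(u_n)$. Apply Lemma 2 to the labels $(\zeta_n,u_n)$ in $Z\times(\mathbb R^N\cup\{\infty\})$. The limit $\hat\Pi$ projects onto $\Pi$, so for a.e. $x$ we obtain an extension.

Let $U$ be the coordinate recording $u_n$. Then $\int\hat E_x|U|^pdx\le\sup_n\|u_n\|_p^p$. The $u_n$ are equi-integrable (by the Dunford–Pettis theorem if $p=1$), so $\hat E_xU=u(x)$.

Apply Lemmas 5 and 6, let $\chi\uparrow1$ and $T=R\uparrow\infty$, and use (10):
$$\liminf F_n(u_n)\ge\int\hat{\mathcal E}_x(U)\,dx\ge F(u).$$

### Upper bound

Fix $u$ and $\delta>0$. Where $u(x)\neq0$, let $i(x)$ be the first index that is optimal in (11), for $\xi=u(x)$, up to $\delta|u(x)|^p$. Put $S=\{u\ne0,\ |x|+i(x)<k\}$ and
$$U(x,\cdot)=u(x)+1_S(x)\big(U_{i(x)}-E_xU_{i(x)}\big).$$
Then $U\in L^p(dx\,dP_x\,d\omega)$ and $E_xU=u(x)$. All the $U(x,\cdot)$ are measurable at a common time $T$. For large $k$,
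$$\int\mathcal E_x(U)\,dx\le F(u)+\delta\|u\|_p^p+\delta. \tag{12}$$

Fix this $U$ and $T$. For $\gamma\in(0,1)$, choose a continuous compactly supported $U^*$ with $\|U^*-U\|_{L^p}\le\gamma$. Choose also $0\le w\in C_c^\infty(T,T+1)$ with $\int w=1$. With $\omega_n$ from Lemma 3, put
$$v_n(x)=U^*(x,\zeta_n(x),\omega_n(x)),\qquad\bar v_n=\kappa_n^w*v_n.$$
Both sequences are uniformly bounded, are supported in a fixed ball, and converge weakly to $u^*(x)=E_xU^*$. Moreover $\|v_n\|_p\to\|U^*\|_{L^p}$ and $\|u^*-u\|_p\le\gamma$.

Since $U=U'$ for $t>T$, Jensen's inequality and (6) give
$$\limsup\|\bar v_n-v_n\|_p^p\le\int w(t)\,|U^*-U^{*\prime}|^p\,d\tilde\Pi\le(2\gamma)^p .$$

Write $[v]_n^p=\iint|v(x)-v(y)|^pd\pi_n$. By (4), $\|\nabla\bar v_n\|_p\le C/r_n(T+1)$. So the set $\{t_n\ge T+1\}$ contributes to $[\bar v_n]_n^p$ at most
$$\|\nabla\bar v_n\|_p^p\,\frac{\theta}{p-\theta}\,r_n(T+1)^{p-\theta}\le C\theta\to0.$$
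Its contribution to $F_n(\bar v_n)$ vanishes as well. On $\{t_n<T+1\}$ the kernel has mass $T+1$, so $\limsup[\bar v_n]_n$ is bounded independently of $\gamma$.

By Lemmas 5 and 6, the part of $F_n(v_n)$ coming from $\{t_n<T+1\}$ converges to the integrated cell energy of $U^*$, with time truncated at $T+1$. Using (5) to replace $v_n$ by $\bar v_n$ and $U^*$ by $U$, we obtain
$$\limsup F_n(\bar v_n)\le\int\mathcal E_x(U)\,dx+C\gamma,$$
with $C$ independent of $\gamma$.

It remains to correct the weak limit. For $v\in C_c^\infty$, splitting at $|x-y|=1$ gives
$$[v]_n^p\le2^p\|v\|_p^p+\frac\theta{p-\theta}\|\nabla v\|_p^p.$$
By density and a diagonal choice, there are $\varrho_n\to u-u^*$ strongly in $L^p$ with $\limsup[\varrho_n]_n\le2\gamma$. Then $u_n=\bar v_n+\varrho_n\rightharpoonup u$, and by (5) the correction costs at most $C\gamma$. Together with (12), this proves (b).

For (c), the bounds $2\alpha|\xi|^p\le V_n\le2L|\xi|^p$ pass to $V$. Then (12) gives
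$$2\alpha\|U\|_{L^p}^p\le(2L+\delta)\|u\|_p^p+\delta.$$
Also $\limsup\|u_n\|_p\le\|U\|_{L^p}+2\gamma$. For $p>1$ the weak topology is metrizable on bounded sets, so we may diagonalize in $\gamma$ and $\delta$. ∎

## 6. Periodic, ergodic and multiscale media

*Proof of Theorem B.*

*Step 1: labels.* In both cases (3) holds. We claim that $\zeta_n=m(\cdot/\varepsilon_n)$ converges to $(M,\mathcal F_t,\mu)$, where $\mathcal F_t$ is trivial for $t\le\lambda$ and is the Borel σ-algebra for $t>\lambda$.

Put $H_n=H(\cdot/\varepsilon_n)$ and $H_n^r=H^r(\cdot/\varepsilon_n)$. The first condition in (3) gives $H_n\overset*\rightharpoonup\bar h$. Let $w$ be smooth and supported in $[a,b]\subset(1,\infty)$.

- If $b<\lambda$, then (4) gives $\|\kappa_n^w*(H_n-H_n^r)\|_\infty\le Cr\varepsilon_n/r_n(b)\to0$. By (3), $\kappa^w_n*H_n\to\bar h\int w$ in $L^1_{\rm loc}$.
- If $a>\lambda$, then $r_n(a)/\varepsilon_n\to0$, and $H_n^r$ has Lipschitz constant $C/(r\varepsilon_n)$. By (3), $\kappa_n^w*H_n-H_n\int w\to0$ in $L^1_{\rm loc}$.

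This proves (6) for the products $\chi(x)w(t)g(z)h(z')$, and the claim follows.

*Step 2: the model.* The kernel $K_n1_{\{|h|>1\}}$ differs by $O(\theta)$ in $L^1$ from a mixture of normalized indicators of balls of radii $\rho\ge1$. For $|x|\le R$, the average of $H_n$ on $B_\rho(x)$ differs from $\bar h$ by at most
$$Cr\varepsilon_n+(1+R)^d\,|B_{\rho+R}|^{-1}\int_{B_{\rho+R}}|H^r_n-\bar h|.$$
Hence $(K_n1_{\{|h|>1\}})*H_n\to\bar h$ locally uniformly.

For continuous $f$, Stone–Weierstrass now gives (8) with the stated $V$, and (7) holds with zero error. This provides the model in case (E).

In case (P), for $c\ge0$ on $\mathbb T^{2d}$ and $\rho\ge\varepsilon_n$, we have
$$\iint_{|x|<R,\ |x-y|>\rho}c(x/\varepsilon_n,y/\varepsilon_n)\,d\pi_n\le C_R\,\rho^{-\theta}\|c\|_{L^1}. \tag{13}$$
Indeed, on each product of two $\varepsilon_n$-cubes, the truncated kernel is at most a constant times the infimum of $\theta\max\{\rho,|x-y|\}^{-d-\theta}$ there. Summing over the cubes gives (13).

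Approximate $f(\cdot,\xi)$ in $L^1$ by continuous functions, and use (13) with $\rho=1$ and with $\rho=\max\{\varepsilon_n,r_n(R)\}$. This gives (8), and it gives (7) when $\lambda=\infty$.

When $\lambda<\infty$, it gives (7) for two modified sequences, in which $f_n$ is replaced on $\{|x-y|\le\varepsilon_n\}$ by $0$ and by $L|\xi|^p$ respectively. The corresponding energies bound $F_n$ from below and from above. Their models differ only for $t>\lambda$, and Step 3 shows that they have the same Γ-limit.

All the models obtained are admissible.

*Step 3: the formula.* Let $\lambda<\infty$. Consider the extension $M\times\mathbb T$, with trivial filtration up to time $\lambda$ and the Borel σ-algebra afterwards. By (10), $f_{\rm hom}\le g_\lambda$. By convexity, $f_{\rm hom}\le g_\lambda^{**}$.

Conversely, let $U$ on $M\times W$ have mean $\xi$, and let $1<t<\lambda$. Freeze the coordinates $(\omega_q)_{q<t}$. The remaining coordinates form a probability space isomorphic to $\mathbb T$, so $U$ becomes a competitor for $g_\lambda$. Therefore
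$$EV(z,U)+(\lambda-1)\int f(z,z',U-U')\,d\tilde\Pi_t\ge E\,g_\lambda^{**}\big(E[U|\mathcal W_t]\big)\ge g_\lambda^{**}(\xi).$$
Averaging over $t\in(1,\lambda)$ gives $\mathcal E(U)\ge g_\lambda^{**}(\xi)$. For $\lambda=1$, we have directly $\mathcal E(U)\ge EV(z,U)\ge g_1(\xi)$.

If $\lambda=\infty$, constant competitors and convexity give $f_{\rm hom}\le g_\infty^{**}$. Elementary competitors do not depend on $z$, so they satisfy $\mathcal E(U)\ge Eg_\infty(U)\ge g_\infty^{**}(\xi)$. Lemma 4 then gives equality.

Finally, in case (P), let $U$ be continuous on $\mathbb T^d\times\mathbb T$. By the Riemann–Lebesgue lemma, the energy and the mean of $z\mapsto U(z,kz_1)$ converge to those of $U$ as $k\to\infty$. By density and (5), the auxiliary variable can be dropped. ∎

**Corollary 7 (several periods).** *Suppose that $\varepsilon_{n,1}\to0$, that $\varepsilon_{n,j+1}/\varepsilon_{n,j}\to0$ for $j<k$, and that $\varepsilon_{n,j}^{-\theta}\to\lambda_j<\infty$ for $j\le k$. Put $\zeta_n(x)=(x/\varepsilon_{n,j})_j\in Z=(\mathbb T^d)^k$ and $f_n=f(\zeta_n(x),\zeta_n(y),\xi)$, where $f$ is a continuous integrand.*

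*Then the Γ-limit is given by (9), with Haar measure, $\mathcal F_t=\sigma(z_j:\lambda_j<t)$, and $V$ as in Theorem B. If $f$ is convex in $\xi$, then*
$$f_{\rm hom}(\xi)=\inf_{\int U=\xi}\Big\{\int_ZV(z,U)\,dz+\sum_{j=1}^k(\lambda_j-\lambda_{j-1})\int f\big(z,z',U(z)-U(z')\big)\,d\Pi^{(j)}\Big\},$$
*where $\lambda_0=1$ and $\Pi^{(j)}$ is Haar measure on $\{(z,z'):z_i=z_i'\text{ for }i<j\}$.*

*Proof.* Test (6) with $\chi(x)w(t)e^{2\pi i(\ell\cdot z+\ell'\cdot z')}$, where $w$ is supported in an interval $[a,b]$ containing no $\lambda_j$. Put $\nu_n=\sum_j\ell_j/\varepsilon_{n,j}$, and define $\nu_n'$ likewise. The integral equals
$$\hat\chi(-\nu_n-\nu_n')\,\widehat{\kappa_n^w}(\nu_n').$$

The first factor tends to zero unless $\ell'=-\ell$. If $j$ is the last index with $\ell'_j\ne0$, then $|\nu_n'|\asymp1/\varepsilon_{n,j}$. By (4), the second factor tends to $\int w$ if $\lambda_j<a$, and to $0$ if $\lambda_j>b$. This proves (6).

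The kernels $K_n1_{\{|h|>1\}}$ are bounded in $BV$, so their Fourier transforms at $\nu_n'$ tend to zero for $\ell'\neq0$. This gives (8). Condition (7) holds with zero error, and Theorem 1(b) applies. ∎

## 7. The closed formula

*Proof of Theorem C.* Take any subsequence. Apply Lemma 2 to labels listing $b_n$ and $A_n(\cdot,q)$ for all rational $q\ge1$. Call the corresponding coordinates $b$ and $A_q$. This gives an admissible model with
$$f=bb'\xi^2,\qquad V=2A_1b\,\xi^2 .$$
Since $|A_n(x,1)-A_n(0,1)|\le C\theta|x|$, we may assume that $A_1$ is constant.

Fix a typical $x$, and put $\beta_t=E_tb$ in a jointly measurable version. Testing $A_n(\cdot,q)-A_n(\cdot,1)$ against functions of the labels and using (6) gives
$$A_t=A_1+\int_1^t\beta_\tau\,d\tau$$
for rational $t$. We use this identity to define $A_t$ for all $t\ge1$, and we put $I_t=\int_t^\infty A_\tau^{-2}d\tau$.

The functions $A_n(x,\cdot)$ are equi-Lipschitz and at least $b_-t$. So $J_n$ is uniformly approximated by Riemann sums, and $J_n\overset*\rightharpoonup J$ with $J(x)=E_xI_1$.

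We show that $I_1$ is, up to normalization, the minimizer of the cell problem. By convexity we omit $W$. The function $I_1-I_t$ is $\mathcal F_t$-measurable and $I_t\le C/t$, so $\|I_1\|_*<\infty$. Next,
$$E_t[bI_t]=E_t\int_t^\infty\beta_\tau A_\tau^{-2}\,d\tau=\frac1{A_t}.$$
Consequently
$$\beta_tI_1-E_t[bI_1]=\beta_tI_t-\frac1{A_t}=\frac{d}{dt}(A_tI_t).$$

For bounded $\mathcal F_T$-measurable $\Psi$, the bilinear form of $\mathcal E$ therefore satisfies
$$\begin{aligned}\mathcal E(I_1,\Psi)&=2E[A_1bI_1\Psi]+2\int_1^TE\big[b\Psi\,(\beta_tI_1-E_t[bI_1])\big]\,dt\\&=2E[\Psi A_T\,bI_T]=2E\Psi .\end{aligned}$$
By Step 1 of Lemma 4, this extends to all $\Psi$ of finite energy. In particular $\mathcal E(I_1)=2J$.

The Cauchy–Schwarz inequality now gives $4(E\Psi)^2\le2J\,\mathcal E(\Psi)$, with equality for multiples of $I_1$. Hence $f_{\rm hom}(x,\xi)=2\xi^2/J(x)$.

We have shown that every subsequence has a further subsequence along which $J_n\overset*\rightharpoonup J$ and $F_n$ Γ-converges to $\int2u^2/J$.

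If the whole sequence $F_n$ Γ-converges, its limit determines $J$, so $J_n$ converges. Conversely, if $J_n$ converges, all these Γ-limits coincide. The liminf inequality then holds for the whole sequence. So does the limsup inequality, because by Theorem 1(c) the recovery sequences for a given $u$ lie eventually in one ball, on which the weak topology is metrizable. ∎

For $b_n=b(\cdot/\varepsilon_n)$ with $b$ periodic or ergodic of mean $\bar b$, we have $A_t=\bar b\min\{t,\lambda\}+b\,(t-\lambda)_+$. The formula becomes
$$\frac1{a_\lambda}=\frac1\lambda\,\frac1{a_1}+\Big(1-\frac1\lambda\Big)\frac1{a_\infty}.$$

**Example 8 (a continuum of scales).** Let $\mathsf b:\mathbb R\to[b_-,b_+]$ be Lipschitz, let $1<\lambda<\infty$, and put $k_n(t)=\lfloor\log t/(\theta\log2)\rfloor$. Consider the deterministic medium
$$b_n(x)=\mathsf b\Big(\sqrt{\theta\log2}\,\sum_{j=1}^{k_n(\lambda)}\operatorname{sign}\sin(2^j\pi x_1)\Big).$$
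Let $X$ be a standard Brownian motion, and put $\beta_t=\mathbb E[\mathsf b(X_{\log\lambda})\,|\,X_\tau,\ \tau\le\log^+t]$ for $t>0$. The Γ-limit in Theorem C is then $a\|u\|_2^2$, where
$$\frac2a=\mathbb E\int_1^\infty\Big(\int_0^t\beta_\tau\,d\tau\Big)^{-2}dt .$$

*Proof.* For $k\in\mathbb Z$, let $b_n^k$ be the average of $b_n$ on dyadic cubes of side $2^{-k}$. Let $\nu_k$ be the normalized restriction of $K_n$ to $\{2^{-k-1}<|h|\le2^{-k}\}$; its gradient has total variation at most $C2^k$. Put $Q=(0,1)^d$. For every integer $l\ge1$,
$$\|\nu_k*(b_n-b_n^{k+l})\|_\infty\le C2^{-l},\qquad\|b_n^{k\pm l}-b_n^{k}\|_\infty\le Cl\sqrt\theta,\qquad\|\nu_k*b_n^{k-l}-b_n^{k-l}\|_{L^1(Q)}\le C2^{-l}.$$
The first bound uses zero means on small cubes, the second the Lipschitz property of $\mathsf b$, and the third constancy on large cubes.

Thus $\sup_k\|\nu_k*b_n-b_n^k\|_{L^1(Q)}\to0$. For every $t$ it follows that
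$$A_n(\cdot,t)-\int_0^tb_n^{k_n(\tau)}d\tau\to0\quad\text{in }L^1(Q).$$

On any fixed dyadic cube, all but finitely many of the signs are independent and symmetric. By Donsker's theorem and the central limit theorem, $(b_n^{k_n(\tau)})_\tau$ converges in law there to $(\beta_\tau)_\tau$. So $J_n$ converges weakly\* to the stated expectation, and Theorem C applies. ∎
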